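# Optimal subsystem decompositions for teleported Gottesman-Kitaev-Preskill states

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite squeezing damages Gottesman-Kitaev-Preskill (GKP) states that are teleported through continuous-variable cluster states. For a square-lattice qubit with accumulated spike variance $\Sigma/2$, the modular-position subsystem decomposition gives a logical infidelity of order $\Sigma$, and the stabilizer decomposition gives roughly $e^{-\pi/4\Sigma}$. We optimize over all decompositions. For finite-energy GKP codes under weak Gaussian noise, with or without a measurement record, we bound the optimal infidelity above and below by explicit lattice sums. The bounds agree up to a constant for every single-mode code and for many multimode codes, and their exponent is a Wigner-Yanase skew information. For teleportation with the homodyne outcomes kept, the optimal infidelity is $(1+o(1))e^{-\pi/2\Sigma}$. This doubles the standard exponent and is worth 3 dB of squeezing. We also find the optimal exponent when outcomes are discarded, and we show that a modified feed-forward shift lets one fixed decomposition reach the doubled exponent.

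## I. Introduction

Computation with continuous-variable (CV) cluster states proceeds by teleporting a state from node to node with homodyne measurements [1]. Physical nodes are finitely squeezed, so every step adds noise. The Gottesman-Kitaev-Preskill (GKP) code [2] protects against this noise and makes the scheme fault tolerant [3]. How much logical information survives teleportation is therefore a basic question for this architecture.

A subsystem decomposition (SSD) answers it by factoring a mode into a logical qudit and a gauge mode and tracing out the latter [4]. Pantaleoni, Baragiola, and Menicucci [5] used an SSD based on modular position to find the logical state of an approximate GKP qubit after one two-node teleportation gadget, both for fixed outcomes and on average. Their logical coherences decay at first order in the noise variance. Shaw, Doherty, and Grimsmo [6] later introduced the stabilizer SSD, whose gauge trace is ideal syndrome measurement followed by binning. It recovers the exponentially small error used in threshold estimates [2,3]. Optimizing the Pauli correction after syndrome measurement gives an advantage that was observed to shrink as the code energy grows [7].

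Unrestricted decoders have been studied mainly for loss, first numerically [8] and then through the transpose channel [9]. Zheng *et al.* [10] evaluated the leading perturbative term of its infidelity for pure loss and amplification. Zheng and Jiang [11] proved that a multiple of this term is an upper bound and evaluated it for thermal loss, in closed form at infinite energy. These are the closest results to ours. We know of no matching lower bound for general Gaussian noise, and of no determination of the optimal error for cluster-state teleportation.

In this work, we provide both. Consider a square-lattice GKP qubit of quality $\Delta$ sent through $n$ gadgets with squeezing factor $\zeta$, and let $\Sigma=\Delta^2+n\zeta^2$. As $\Sigma\to0$ with $\xi=n\zeta^2/\Sigma\in(0,1)$ fixed, the infidelities compare as follows.

| Decomposition | Outcomes | Infidelity |
|---|---|---|
| Modular position [5] ($n=1$) | averaged | $\approx\pi\Sigma/8$ |
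| Stabilizer [2,3,6] | averaged | $\approx\frac4\pi\sqrt\Sigma\,e^{-\pi/4\Sigma}$ |
| Optimal, Eq. (4.12) | averaged | $\Theta\big(\sqrt\Sigma\,e^{-\pi/[2\Sigma(1+\sqrt\xi)]}\big)$ |
| Optimal, Eq. (4.10) | kept | $(1+o(1))\,e^{-\pi/2\Sigma}$ |

The last two rows include converses: no decoder with the same information does better.

Several ingredients come from earlier work. Recovery by polar decomposition of a known Kraus operator is due to Gregoratti and Werner [12], and teleportation was treated as measurement reversal in Ref. [13]. Homodyne readout of approximate GKP codewords is known to fall short of the Helstrom bound [14]. Syndrome records have been used to improve the decoding of approximate GKP states [15]. Our upper bound is similar in spirit to that of Ref. [11].

Section II defines the optimization problem. Section III gives the bounds for general Gaussian noise, with proofs in the appendices. Section IV applies them to teleportation.

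## II. Subsystem decompositions as decoders

We take $[\hat q,\hat p]=i$, so the vacuum variance is $1/2$. The vector of quadratures is $\hat x$, and $W(k)=e^{ik\cdot\hat x}$. For a real symmetric matrix $Q$ we write $Q(k)=k^TQk$. The fidelity of two positive operators is $F(\omega,\sigma)=\|\sqrt\omega\sqrt\sigma\|_1^2$.

### A. Ideal and approximate GKP codes

The ideal single-mode qudit code with bin size $\alpha$ is

$$
|j_{\rm GKP}\rangle=\sum_{m\in\mathbb Z}|\alpha(dm+j)\rangle_q,\qquad V_0=\sum_{j=0}^{d-1}|j_{\rm GKP}\rangle\langle j| .\tag{2.1}
$$

Its logical lattice is $\Lambda=\frac{2\pi}{d\alpha}\mathbb Z\times\alpha\mathbb Z$, and its stabilizer lattice is $\Lambda_S=d\Lambda$. For $k\in\Lambda$ we have $W(k)V_0=V_0P_k$, where $P_k$ is a qudit Pauli operator times a phase. It is a scalar for $k\in\Lambda_S$ and traceless otherwise. Let $k_0$ be the length of the shortest vector in $\Lambda\setminus\Lambda_S$. The square qubit has $k_0=\alpha=\sqrt\pi$.

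Poisson summation over $m$ in

$$
|j_{\rm GKP}\rangle\langle j'_{\rm GKP}|=\sum_{l\equiv j-j'\,({\rm mod}\ d)}e^{-il\alpha\hat p}\sum_m\delta\big(\hat q-\alpha(dm+j')\big)
$$

shows that, for any operator $O$ with a Schwartz kernel,

$$
V_0^\dagger OV_0\propto\sum_{k\in\Lambda}\operatorname{Tr}[OW(k)]\,P_k^\dagger ,\tag{2.2}
$$

with a constant independent of $O$. These properties survive tensor products and Gaussian unitaries. They therefore hold for every multimode lattice GKP code [2,16], with $d$ the total logical dimension and $\Lambda_S$ the appropriate sublattice.

An approximate code results from applying an envelope operator $E$ whose kernel is a centered, square-integrable Gaussian. The states of Ref. [5] have

$$
E=e^{-\kappa^2\hat q^2/2}e^{-\Delta^2\hat p^2/2}.\tag{2.3}
$$

We encode with the isometry $V=EV_0(V_0^\dagger E^\dagger EV_0)^{-1/2}$. Appendix B shows that this orthonormalization has a negligible effect in the limits we consider.

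### B. Optimal logical infidelity

An SSD is a unitary $\mathcal H\to\mathbb C^d\otimes\mathcal H'$, and its gauge trace is a decoding channel. Conversely, every decoding channel is an isometry of this form followed by a partial trace. Such an isometry agrees with a unitary on any chosen finite-dimensional subspace. Optimizing over SSDs is thus equivalent to optimizing over all decoders.

Let $\varepsilon$ be the entanglement infidelity of encoding, noise, and gauge trace. Let $\varepsilon_{\rm opt}$ be its infimum over all SSDs, which may depend on any retained measurement outcomes. The worst-case logical infidelity over intended pure states lies between $\frac d{d+1}\varepsilon$ and $d\varepsilon$, so our exponents also govern the figure of merit in Ref. [5].

We use a standard consequence of Uhlmann's theorem [17]. Take a possibly unnormalized pure state of a reference qudit, an output, and an environment. Let $\omega$ be its marginal on reference and environment. After decoding the output, the least weight that can remain outside the maximally entangled state is

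$$
\mathcal E(\omega)=\operatorname{Tr}\omega-\sup_\sigma F\big(\omega,\tfrac Id\otimes\sigma\big),\tag{2.4}
$$

where $\sigma$ ranges over states of the environment.

## III. Approximate GKP states under Gaussian noise

By *Gaussian noise* we mean any process built from Gaussian ancillae, Gaussian unitaries, homodyne measurements with linear feed-forward, and discarding. Any part of the measurement record may be retained. This includes every fixed homodyne pattern on a finite Gaussian cluster state, with or without loss.

### A. Gaussian Choi state

The vector $|E\rangle\!\rangle\propto\int dx\,|x\rangle_R\otimes E|x\rangle$ is a Gaussian state of reference modes $R$ and the input modes. For the real codewords of Eq. (2.1),

$$
\sum_j|j\rangle\otimes EV_0|j\rangle\propto(V_0^\dagger\otimes I)|E\rangle\!\rangle .\tag{3.1}
$$

For a general code, the complex-conjugate code appears on the right, and $\Lambda$ and $P_k$ below refer to it. Its lattice is the original one reflected in momentum.

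Since $V_0^\dagger$ acts only on $R$, we may apply the noise to $|E\rangle\!\rangle$ first. Conditioned on the retained outcomes, $R$ and the output modes $B$ are then in a Gaussian state. Its covariance matrix $\Gamma$ is independent of the outcomes, and its mean $(\mu,\mu_B)$ is affine in them [18]. If $A$ is the covariance matrix of $R$ in $|E\rangle\!\rangle$, then $\mu$ is a centered Gaussian vector with covariance $A-\Gamma_{RR}$. We write $\mathbb E$ for the average over $\mu$.

Let $\rho=\sum_ir_i|i\rangle\langle i|$ be the centered Gaussian state with covariance $\Gamma$. The conditional state is purified by $\sum_i\sqrt{r_i}\,D|i\rangle_{RB}|i\rangle_{\rm env}$, where $D$ displaces by the mean. Apply $V_0^\dagger$, trace out $B$, and use Eq. (2.2). After an overall transposition, which preserves Eq. (2.4), the result is proportional to

$$
\bar\omega_\mu=\sum_{k\in\Lambda}\theta^{1/2}U_k\theta^{1/2},\qquad\theta=\tfrac Id\otimes\rho,\qquad U_k=P_k^*\otimes e^{ik\cdot\mu}W_R(k).\tag{3.2}
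$$

We compress all operators to the support of $\theta$, so that $\|U_k\|\le1$ and $U_{-k}=U_k^\dagger$. Tracing out the environment and averaging shows that the Gram matrix of the codewords is proportional to

$$
G=\sum_{k\in\Lambda}P_k^*\,e^{-A(k)/2}.\tag{3.3}
$$

The conditional state is continuous in the outcomes, so the decoder can be optimized for each outcome separately. Hence

$$
\varepsilon_{\rm opt}=\mathbb E\,\mathcal E\big(G^{-1/2}\bar\omega_\mu G^{-1/2}\big).\tag{3.4}
$$

### B. Skew-information matrix

In its normal modes $\hat x_j'$, the state $\rho$ is a product of thermal states with variances $\nu_j=\frac12\coth(\beta_j/2)$. Define $\tilde\nu_j=\sqrt{\nu_j^2-1/4}$, and expand $k\cdot\hat x_R=\sum_jm_j(k)\cdot\hat x'_j$ with $m_j(k)\in\mathbb R^2$. The quadratic form

$$
Q(k)=\sum_j(\nu_j-\tilde\nu_j)|m_j(k)|^2=-\tfrac12\operatorname{Tr}\big([\sqrt\rho,k\cdot\hat x_R]^2\big)\tag{3.5}
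$$

is the Wigner-Yanase skew information [19] of $\rho$. With $\Omega$ the symplectic form, its matrix is

$$
Q=(\Gamma-\tilde\Gamma)_{RR},\qquad\tilde\Gamma=\big[I+(2\Gamma\Omega)^{-2}\big]^{1/2}\Gamma .\tag{3.6}
$$

To each lattice vector we assign the weight

$$
J_k=e^{-Q(k)}\int_{-\infty}^\infty\frac{dt}{\cosh\pi t}\exp\Big[-\sum_j\tilde\nu_j|m_j(k)|^2(1-\cos\beta_jt)\Big],\tag{3.7}
$$

where pure normal modes are omitted from the sum. Appendix A shows that, for an absolute constant $c_0>0$,

$$
\frac{c_0\,e^{-Q(k)}}{\sqrt{1+Q(k)}}\le J_k\le e^{-Q(k)}.\tag{3.8}
$$

### C. Bounds on the optimal infidelity

Our general result, proved in Appendices B and C, is the following.

*Fix a lattice GKP code and numbers $K\ge1$ and $\delta>0$. There are positive constants $\lambda_0,c_1,c_2$, depending only on these, with the following property. If the envelope and the Gaussian noise satisfy*

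$$
\lambda I\le Q\le K\lambda I,\qquad A\ge(1+\delta)Q\tag{3.9}
$$

*for some $\lambda\ge\lambda_0$, then*

$$
c_1\sum_{k\in\Lambda\setminus\Lambda_S}J_k\;\le\;\varepsilon_{\rm opt}\;\le\;c_2\sum_{k\in\Lambda\setminus\{0\}}J_k .\tag{3.10}
$$

The first condition in Eq. (3.9) says that the noise is weak and has bounded anisotropy. The second says that it is not negligible next to the embedded error of the codewords. Some such condition is needed, since the noiseless channel has $A=Q$ and $\varepsilon_{\rm opt}=0$. There is no upper limit on $A$, so the bounds hold uniformly up to arbitrarily high code energy.

Let $q_*=\min_{k\in\Lambda\setminus\Lambda_S}Q(k)$. Suppose every nonzero stabilizer vector has $Q(k)\ge(1+\delta)q_*$. By Eq. (3.8), the two sums in Eq. (3.10) are then asymptotically equal. This fixes $\varepsilon_{\rm opt}$ up to a constant, and

$$
-\ln\varepsilon_{\rm opt}=q_*+O(\ln q_*).\tag{3.11}
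$$

The supposition holds whenever $\Lambda_S$ is an integer multiple of $\Lambda$, because nonzero stabilizer vectors then have $Q(k)\ge4q_*$. This covers every single-mode code and every scaled self-dual code, including those built on the $E_8$ and Leech lattices.

### D. Thermal loss

To compare with earlier work, take $E=e^{-\Delta^2\hat n}$. Then $|E\rangle\!\rangle$ is a two-mode squeezed vacuum with $A=vI$ and $v=\frac12\coth\Delta^2$. Loss with transmissivity $\eta$ and bath occupation $\bar n$ gives the output variance $v'=\eta v+(1-\eta)(\bar n+\frac12)$. A two-mode squeezer diagonalizes $\Gamma$, with

$$
\nu_\pm=\tfrac12\big[S\pm(v-v')\big],\qquad S=\sqrt{(v+v')^2-\eta(4v^2-1)}.
$$

Equation (3.5) becomes

$$
Q(k)=\frac{|k|^2}2\sum_\pm\Big(\frac{v+v'}S\pm1\Big)(\nu_\pm-\tilde\nu_\pm).\tag{3.12}
$$

Within the regime (3.9), this gives the optimal finite-energy exponent in closed form. As $v\to\infty$, it tends to

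$$
\frac{\eta|k|^2}{2(1-\eta)}\big(\sqrt{\bar n+1}-\sqrt{\bar n}\big)^2 .
$$

This is the decay rate of the infinite-energy kernels in Refs. [10,11], and Eq. (3.10) shows that no decoder can improve on it.

## IV. Teleportation along a CV cluster state

We now return to Eqs. (2.1) and (2.3). Including the usual corrective shifts, one teleportation gadget with outcomes $s,t$ has the Kraus operator [5]

$$
T(s,t)=\frac\zeta{\sqrt\pi}\,e^{-\zeta^2(\hat q+t)^2/2}\,e^{-\zeta^2(\hat p+s)^2/2}.\tag{4.1}
$$

We have dropped a parity operator, which relabels outcomes and can be absorbed into the decoder.

### A. Conditional Gaussian state

Consider $n$ gadgets whose outcomes are all kept. To find $\Gamma$, we may set the outcomes to zero. The conditional wave function is

$$
\exp\Big[-\frac c{2g}q_R^2-\frac g{2b}\Big(q_B-\frac{q_R}g\Big)^2\Big],\tag{4.2}
$$

where

$$
\begin{pmatrix}a&b\\c&g\end{pmatrix}=\begin{pmatrix}1&\zeta^2\\\zeta^2&1+\zeta^4\end{pmatrix}^{n}\begin{pmatrix}1&\Delta^2\\\kappa^2&1+\kappa^2\Delta^2\end{pmatrix}.\tag{4.3}
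$$

For $n=0$, Eq. (4.2) is the kernel of $E$. Applying $e^{-\zeta^2\hat p^2/2}$ adds $\zeta^2$ times the second row of the matrix to the first. Applying $e^{-\zeta^2\hat q^2/2}$ adds $\zeta^2$ times the first row to the second. This proves Eq. (4.3) by induction.

The state (4.2) is a product of two squeezed vacua in the canonical pairs

$$
(\hat q_1,\hat p_1)=(\hat q_R,\ \hat p_R+\hat p_B/g),\qquad(\hat q_2,\hat p_2)=(\hat q_B-\hat q_R/g,\ \hat p_B).\tag{4.4}
$$

Their variances are $(g/2c,\,c/2g)$ and $(b/2g,\,g/2b)$. Since the state is pure and $ag-bc=1$,

$$
Q=\Gamma_{RR}=\operatorname{diag}\Big(\frac g{2c},\frac a{2b}\Big),\qquad A=\operatorname{diag}\Big(\frac1{2\kappa^2}+\frac{\Delta^2}2,\ \frac1{2\Delta^2}\Big).\tag{4.5}
$$

For asymptotic statements we set $\kappa=\Delta$ and $\Sigma_0=\Delta^2+n\zeta^2$. Expand Eq. (4.3) as a product of unit triangular matrices. The part of degree $l$ has entries at most $(2\Sigma_0)^l/l!$, and it is diagonal for even $l$ and off-diagonal for odd $l$. Thus, uniformly in $n$,

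$$
a,g=1+O(\Sigma_0^2),\qquad b,c=\Sigma_0\big[1+O(\Sigma_0^2)\big].\tag{4.6}
$$

### B. Keeping the teleportation outcomes

#### 1. Optimal decomposition and exact fidelity

Because $\rho$ is pure, the environment in Eq. (3.2) is one-dimensional. Equation (3.4) reduces to

$$
1-\varepsilon_{\rm opt}=\mathbb E\Big(\frac1d\operatorname{Tr}\sqrt{M_\mu}\Big)^2,\qquad M_\mu=G^{-1/2}\Big[\sum_{k\in\Lambda}P_k^*\,e^{ik\cdot\mu-Q(k)/2}\Big]G^{-1/2},\tag{4.7}
$$

where $\mu$ has covariance $A-Q$. This holds exactly for all $d,\alpha,\Delta,\kappa,\zeta$, and $n$.

The optimal SSD comes from the polar decomposition [12]. Let $T_z$ be the product of the $n$ Kraus operators for the record $z$. Define

$$
|j\rangle_L\otimes|0\rangle_G=T_zV\,(V^\dagger T_z^\dagger T_zV)^{-1/2}|j\rangle ,\tag{4.8}
$$

and complete these orthonormal vectors to a subsystem basis. The matrix $V^\dagger T_z^\dagger T_zV$ equals $M_\mu$ times the Gaussian density of $z$ in the state $|E\rangle\!\rangle$. Therefore

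$$
T_zV|\psi\rangle\propto\big(\sqrt{M_\mu}\,|\psi\rangle\big)_L\otimes|0\rangle_G ,\tag{4.9}
$$

and the gauge trace attains Eq. (4.7). In this SSD, teleportation creates no logical-gauge entanglement.

#### 2. High-squeezing limit

Let $\Sigma=\Sigma_0\to0$ with $\Delta^2/\Sigma$ bounded away from 1. Equations (4.5) and (4.6) give $Q=I/2\Sigma+O(\Sigma)$, and both eigenvalues of $A-Q$ diverge. Uniformly in $\mu$,

$$
\sqrt{M_\mu}=I+\tfrac12e^{-k_0^2/4\Sigma}\Big[\sum_{|k|=k_0}P_k^*e^{ik\cdot\mu}+o(1)\Big].
$$

Since $\mathbb EM_\mu=I$, Eq. (4.7) says that $\varepsilon_{\rm opt}$ is the average variance of the eigenvalues of $\sqrt{M_\mu}$. The Pauli operators in the sum are traceless, and $\mathbb Ee^{i(k-k')\cdot\mu}\to0$ for $k\ne k'$. If $\Lambda$ has $N_0$ shortest vectors, we obtain

$$
\varepsilon_{\rm opt}=\big(1+o(1)\big)\frac{N_0}4\,e^{-k_0^2/2\Sigma}.\tag{4.10}
$$

For the square qubit, $N_0=4$ and $k_0^2=\pi$, so $\varepsilon_{\rm opt}\sim e^{-\pi/2\Sigma}$. The optimal SSD reaches the exponent of the stabilizer SSD with twice the value of $\Sigma$, that is, with 3 dB less squeezing in both the code and the cluster. For one gadget at 10 dB ($\Sigma=0.2$), the leading-order formulas give about $8\times10^{-2}$, $1\times10^{-2}$, and $4\times10^{-4}$ for the modular-position, stabilizer, and optimal SSDs.

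The doubling has a simple origin. With the outcomes kept, teleportation is a weak measurement. The logical state modulates the outcome distribution with relative amplitude of order $e^{-\pi/4\Sigma}$, and the unavoidable disturbance is quadratic in that amplitude.

### C. Discarding teleportation outcomes

Now follow the $n\ge0$ recorded gadgets by $n'$ gadgets whose outcomes are averaged over. Define

$$
\Sigma=\Delta^2+(n+n')\zeta^2,\qquad\xi=n'\zeta^2/\Sigma ,
$$

so that $\Sigma_0=(1-\xi)\Sigma$. The averaged case of Ref. [5] is $n=0$, $n'=1$. We let $\Sigma\to0$ with $\xi$ in a compact subset of $(0,1)$.

Averaging Eq. (4.1) gives random shifts of variance $\zeta^2/2$ in each quadrature. The extra gadgets therefore add $\xi\Sigma/2$ to the variances of $\hat q_B$ and $\hat p_B$. Set $w=(\Sigma\Sigma_0)^{1/4}$. By Eqs. (4.4) and (4.6), the canonical variables $(w\hat q_1,\hat p_1/w,\hat q_2/w,w\hat p_2)$ have covariance matrix

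$$
\nu I+O(\Sigma),\qquad\nu=\frac1{2\sqrt{1-\xi}},\qquad\tilde\nu=\sqrt\xi\,\nu .
$$

The map $\Gamma\mapsto\tilde\Gamma$ in Eq. (3.6) is smooth near $\nu I$ because $\nu>1/2$. In these variables, $\Gamma-\tilde\Gamma=(\nu-\tilde\nu)I+O(\Sigma)$. The coefficient vector of $k\cdot\hat x_R$ is $(k_q/w,\ wk_p,\ 0,\ -k_p/gw)$. It follows that

$$
Q(k)=\frac{(\nu-\tilde\nu)|k|^2}{w^2}\big[1+O(\Sigma)\big]=|k|^2\Big[\frac1{2\Sigma(1+\sqrt\xi)}+O(1)\Big].\tag{4.11}
$$

Since $A\ge I/2\Sigma$, the conditions (3.9) hold.

For fixed $k\ne0$, at least one term $\tilde\nu_j|m_j(k)|^2$ is of order $1/\Sigma$, and $\beta_j$ stays in a compact subset of $(0,\infty)$. Keep only that term in Eq. (3.7). Each zero of $1-\cos\beta_jt$ then contributes $O(\sqrt\Sigma)$ times an exponentially decaying weight, so the integral is $O(\sqrt\Sigma)$. Equation (3.8) gives the reverse bound. Equation (3.10) now yields

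$$
\varepsilon_{\rm opt}=\Theta\Big(\sqrt\Sigma\,\exp\Big[-\frac{k_0^2}{2\Sigma(1+\sqrt\xi)}\Big]\Big).\tag{4.12}
$$

The exponent exceeds that of binning by the factor $2/(1+\sqrt\xi)$. For one averaged gadget with $\Delta=\zeta$, this factor is $1.17$. The stabilizer SSD is therefore exponentially suboptimal even when the outcomes are lost. The factor is also strictly less than 2, so no decoder can make up for losing them.

### D. Re-centering shifts

The SSD in Eq. (4.8) changes with the outcomes. The doubled exponent can also be reached by using the outcomes only to choose one final displacement. We work in the limit of Sec. IV B 2.

Let $\mu'$ consist of the centered remainders of $\mu_q$ modulo $d\alpha$ and of $\mu_p$ modulo $2\pi/\alpha$. Shift the output by

$$
(\mu_q'/g,\ -g\mu_p')-\mu_B ,\tag{4.13}
$$

and then discard the record.

The translation of $R$ by $\mu-\mu'$ is a stabilizer, so $V_0^\dagger$ absorbs it up to a phase. By Eq. (4.4), what remains is $\rho$ displaced by $\mu_q'$ in $\hat q_1$ and by $-g\mu_p'$ in $\hat p_2$. The density of $\mu'$ is a broad Gaussian wrapped onto a fixed rectangle. It is therefore bounded by a fixed multiple of the standard normal density.

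Before orthonormalization, the error of any decoder is a positive linear functional of this mixture. At the cost of a constant factor, we may thus take $\mu'$ to be standard normal. The mixture is then a product Gaussian state of modes 1 and 2, with

$$
\tilde\nu_1^2=c/2g=O(\Sigma),\qquad\tilde\nu_2^2=gb/2=O(\Sigma).
$$

Equation (3.5) gives $Q(k)\ge[1-O(\sqrt\Sigma)]\,|k|^2/2\Sigma$ for this state. By Eqs. (B2) and (B3), there is a single outcome-independent SSD with

$$
\varepsilon\le\exp\Big[-\frac{k_0^2}{2\Sigma}+O(\Sigma^{-1/2})\Big].\tag{4.14}
$$

By Eq. (4.10), this exponent is optimal.

## V. Conclusion

We have bounded, from both sides, the logical information that any subsystem decomposition can extract from a finite-energy GKP code after weak Gaussian noise. For teleportation with retained outcomes, the optimum is given exactly by Eq. (4.7), and its exponent is twice that of syndrome measurement and binning. Averaging over outcomes after the usual corrective shifts divides the exponent by $1+\sqrt\xi$. The re-centering shift avoids this loss.

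These results have three limitations. The full doubling assumes pure squeezed states and ideal homodyne detection, and other Gaussian imperfections must be included through Eq. (3.6). For codes with stabilizers shorter than their logical operators, the two sides of Eq. (3.10) need not match. Finally, we give no circuits for the optimal decompositions and make no claim about fault-tolerance thresholds. Whether the 3 dB gain survives when the decoder is itself built from noisy components remains open.

## Appendix A: Gaussian correlation functions

Let $\theta_i$ be the nonzero eigenvalues of $\theta$, and let $x_{il}=\ln(\theta_l/\theta_i)$. For an integrable weight $f$, write $\hat f(x)=\int dt\,f(t)e^{ixt}$. For bounded operators that may depend on $\mu$, define

$$
\begin{aligned}
\langle Y,Y'\rangle_f&=\int dt\,f(t)\,\mathbb E\operatorname{Tr}\big[\theta^{1/2+it}Y^\dagger\theta^{1/2-it}Y'\big]\\
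&=\mathbb E\sum_{il}\sqrt{\theta_i\theta_l}\,\hat f(x_{il})\,Y_{il}^*Y'_{il}.
\end{aligned}\tag{A1}
$$

The weight $h(t)=1/\cosh\pi t$ has $\hat h(x)=1/\cosh(x/2)$. Its kernel in Eq. (A1) is $2\theta_i\theta_l/(\theta_i+\theta_l)$, so $\|Y\|_h$ is the quantum Fisher norm [20] of $\theta^{1/2}Y\theta^{1/2}$. For bounded Hermitian $O$, we have $\operatorname{Tr}\theta O^2=\sum_{il}\frac12(\theta_i+\theta_l)|O_{il}|^2$. The Cauchy-Schwarz inequality gives

$$
\big|\mathbb E\operatorname{Tr}[\theta^{1/2}Y\theta^{1/2}O]\big|\le\|Y\|_h\big(\mathbb E\operatorname{Tr}\theta O^2\big)^{1/2}.\tag{A2}
$$

The same holds at fixed $\mu$.

For one thermal mode, summing in the Fock basis gives

$$
\operatorname{Tr}[\rho^{1/2+it}\hat a\rho^{1/2-it}\hat a^\dagger]=\tilde\nu e^{i\beta t},\qquad\operatorname{Tr}[\rho^{1/2+it}\hat a^\dagger\rho^{1/2-it}\hat a]=\tilde\nu e^{-i\beta t}.
$$

Wick's theorem then yields

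$$
\operatorname{Tr}\big[\rho^{1/2+it}W(m)^\dagger\rho^{1/2-it}W(m')\big]=\exp\Big[-\frac\nu2\big(|m|^2+|m'|^2\big)+\tilde\nu\,m^TR(\beta t)m'\Big],\tag{A3}
$$

where $R(\phi)$ is rotation by $\phi$. This also holds for a pure mode, with $\tilde\nu=0$. Related formulas underlie the Gaussian quantum Chernoff bound [21].

Multiplying over normal modes and averaging over $\mu$, we find

$$
\begin{aligned}
\langle U_k,U_{k'}\rangle_f&=\tfrac1d\operatorname{Tr}(P_k^TP_{k'}^*)\int dt\,f(t)\,C_{kk'}(t),\\
C_{kk'}(t)&=\exp\Big[-\tfrac12Q(k)-\tfrac12Q(k')-\tfrac12|y_k-R_ty_{k'}|^2\Big].
\end{aligned}\tag{A4}
$$

Here $y_k$ is the vector with blocks $(A-\Gamma_{RR})^{1/2}k$ and $\sqrt{\tilde\nu_j}\,m_j(k)$, so it is linear in $k$. The orthogonal matrix $R_t$ fixes the first block and rotates the others by $\beta_jt$. The Pauli factor has modulus one if $k-k'\in\Lambda_S$ and vanishes otherwise. In particular, $\|U_k\|_h^2=J_k$, also at fixed $\mu$.

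Since $(\nu-\tilde\nu)/\tilde\nu=\cosh(\beta/2)-1\ge\beta^2/8$, we have

$$
|y_k|^2=A(k)-Q(k),\qquad|R_ty_k-y_k|^2\le t^2\sum_j\tilde\nu_j\beta_j^2|m_j(k)|^2\le8t^2Q(k).\tag{A5}
$$

Thus $e^{-(1+4t^2)Q(k)}\le C_{kk}(t)\le e^{-Q(k)}$. Integrating against $h$, which has unit integral, proves Eq. (3.8). Hölder's inequality also gives

$$
\|\theta^{1/2}U_k\theta^{1/2}\|_1\le\|\theta^{1/4}U_k\theta^{1/4}\|_2=e^{-Q(k)/2},
$$

so Eq. (3.2) converges in trace norm.

## Appendix B: Upper bound

We use two standard characterizations of fidelity [22]:

$$
F(\omega,\sigma)=\inf_X\operatorname{Tr}(\omega X^{-1})\operatorname{Tr}(\sigma X)=\inf_{\{\Pi_i\}}\Big(\sum_i\sqrt{\operatorname{Tr}(\omega\Pi_i)\operatorname{Tr}(\sigma\Pi_i)}\Big)^2.\tag{B1}
$$

Here $X$ ranges over bounded positive operators with bounded inverse, and $\{\Pi_i\}$ over finite projective measurements. In infinite dimension, the second form follows from the first by approximating $X$ with operators of finite spectrum.

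### 1. Bound before orthonormalization

Let $\bar\varepsilon=\mathbb E\,\mathcal E(\bar\omega_\mu)$. Fix $\mu$ and a measurement, and let $p_i=\operatorname{Tr}\bar\omega_\mu\Pi_i$ and $p_i'=\operatorname{Tr}\theta\Pi_i$. For $O=\sum_i(p_i/p_i'-1)\Pi_i$,

$$
\chi^2:=\sum_i\frac{(p_i-p_i')^2}{p_i'}=\operatorname{Tr}[(\bar\omega_\mu-\theta)O]=\operatorname{Tr}\theta O^2 .
$$

Equation (A2) gives $\chi\le\sum_{k\ne0}\sqrt{J_k}$. By Eq. (B1),

$$
\mathcal E(\bar\omega_\mu)\le\operatorname{Tr}\bar\omega_\mu+1-2\sqrt{F(\bar\omega_\mu,\theta)}=\sup_{\{\Pi_i\}}\sum_i\Big(\sqrt{p_i}-\sqrt{p_i'}\Big)^2\le\sup_{\{\Pi_i\}}\chi^2 .
$$

For every Gaussian state $\rho$, without assuming Eq. (3.9), we conclude that

$$
\bar\varepsilon\le\Big(\sum_{k\ne0}\sqrt{J_k}\Big)^2\le\Big(\sum_{k\ne0}e^{-Q(k)/2}\Big)^2.\tag{B2}
$$

### 2. Orthonormalization

Separate the stabilizer terms in Eq. (3.3) to write $G=\gamma I+G'$, where

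$$
\|G'\|\le\tau_A:=\sum_{k\in\Lambda\setminus\Lambda_S}e^{-A(k)/2}.
$$

As the least eigenvalue of $A$ grows, $\gamma\to1$ and $\tau_A\to0$.

For any decoder, the square root of the error is the norm of a projection of the purified, decoded Choi vector. This norm includes the average over outcomes. Before orthonormalization the vector has norm $\sqrt\gamma$, so replacing $G^{-1/2}$ by $\gamma^{-1/2}I$ changes it by $O(\tau_A)$. Hence

$$
\sqrt{\varepsilon_{\rm opt}}=\sqrt{\bar\varepsilon/\gamma}+O(\tau_A).\tag{B3}
$$

The same relation holds for the errors of each fixed decoder.

### 3. Truncating the lattice

Now assume Eq. (3.9). From here on, constants depend only on the code, $K$, and $\delta$, and $o(\cdot)$ refers to $\lambda\to\infty$. Let $J_*=\max_{k\in\Lambda\setminus\Lambda_S}J_k$. Then $\lambda k_0^2\le q_*\le K\lambda k_0^2$, and by Eq. (3.8), $J_*$ is at least a constant times $\lambda^{-1/2}e^{-q_*}$.

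Let $\mathcal B$ be the finite set of nonzero lattice vectors of length at most $r=\sqrt{2K}\,k_0$. The remaining vectors contribute

$$
\tau:=\sum_{|k|>r}e^{-Q(k)/2}=O(e^{-\lambda r^2/2})=O(e^{-q_*})=o(\sqrt{J_*}).\tag{B4}
$$

Also, $\tau_A\le|\mathcal B|e^{-(1+\delta)q_*/2}+\tau=o(\sqrt{J_*})$, so the correction in Eq. (B3) is negligible. Equation (B2) gives

$$
\bar\varepsilon\le2|\mathcal B|\sum_{k\in\mathcal B}J_k+2\tau^2,
$$

which proves the upper bound in Eq. (3.10).

## Appendix C: Lower bound

The left-hand sum in Eq. (3.10) is at most $|\mathcal B|J_*+\tau^2$. By Eq. (B3), it suffices to bound $\bar\varepsilon$ below by a constant times $J_*$. We cannot simply expand the fidelity about $\theta$, because $\|U_k\|=1$ when $\rho$ has full rank. Instead we construct a test operator for Eq. (B1).

Choose a nonstabilizer vector $k$ with $J_k=J_*$. By Eq. (B4), $k\in\mathcal B$ for large $\lambda$. Let $f(t)=e^{-t^2/2\varsigma^2}$, with a constant $\varsigma\in(0,1]$ to be chosen, and define

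$$
Y=U_k+U_{-k},\qquad H=\int dt\,f(t)\,\theta^{it}Y\theta^{-it}.\tag{C1}
$$

The operator $H$ is Hermitian, and $\|H\|\le2\sqrt{2\pi}<6$. Its partial trace over the qudit vanishes because $P_k$ is traceless.

### 1. First moment

By Eq. (A1),

$$
\mathbb E\operatorname{Tr}\bar\omega_\mu H=\sum_\pm\sum_{k'\in\Lambda}\langle U_{\pm k},U_{k'}\rangle_f .\tag{C2}
$$

We treat the $+$ sign, since the other is identical. Only vectors $k'\in k+\Lambda_S$ contribute, and they satisfy $J_{k'}\le J_*$ and $Q(k')\ge q_*$.

*The term $k'=k$.* Because $\hat f\ge0$, Eq. (A1) shows that translating $f$ cannot increase $\int fC_{kk}$. Averaging translates against $h$ gives $\int(h*f)C_{kk}\le\int fC_{kk}$. The inequality $h(t-t')\ge e^{-\pi|t'|}h(t)$ implies $h*f\ge c_3\varsigma h$ for an absolute constant $c_3>0$. Since $C_{kk}\ge0$,

$$
\langle U_k,U_k\rangle_f\ge c_3\varsigma J_* .\tag{C3}
$$

*Terms with $k'\ne k$ in $\mathcal B$.* Let $k_1$ be the length of the shortest nonzero vector of $\Lambda$. Equations (3.9) and (A5) give

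$$
|y_k-R_ty_{k'}|\ge|y_{k-k'}|-|R_ty_{k'}-y_{k'}|\ge\sqrt\lambda\big(\sqrt\delta\,k_1-\sqrt{8K}\,r|t|\big).
$$

Set $t_0=\sqrt\delta\,k_1/(2\sqrt{8K}\,r)$. For $|t|\le t_0$,

$$
C_{kk'}(t)\le e^{-q_*-\delta k_1^2\lambda/8}=o(J_*).
$$

For $|t|>t_0$, we use $C_{kk'}\ge0$ and the Cauchy-Schwarz bound $\int hC_{kk'}\le\sqrt{J_kJ_{k'}}$. Together these give

$$
|\langle U_k,U_{k'}\rangle_f|\le o(J_*)+J_*\sup_{|t|>t_0}\frac{f(t)}{h(t)} .\tag{C4}
$$

The supremum vanishes faster than any power of $\varsigma$. Fix $\varsigma$, independently of $\lambda$, so that it is at most $c_3\varsigma/(4|\mathcal B|)$.

*Terms with $|k'|>r$.* Each is at most $\sup_t(f/h)\sqrt{J_*J_{k'}}$ in modulus. Their sum is $O(\tau\sqrt{J_*})=o(J_*)$.

Combining the three cases, for large $\lambda$,

$$
\mathbb E\operatorname{Tr}\bar\omega_\mu H\ge c_3\varsigma J_* .\tag{C5}
$$

### 2. Second moment

In the eigenbasis of $\theta$, $H_{il}=\hat f(x_{il})Y_{il}$. Since $\hat f$ is Gaussian,

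$$
\mathbb E\operatorname{Tr}\theta H^2\le\sup_x\big[\hat f(x)\cosh(x/2)\big]^2\,\|Y\|_h^2=O(J_*).\tag{C6}
$$

For $|k'|\le r$, the bound $\|U_{k'}\|\le1$ gives $|\operatorname{Tr}[H\theta^{1/2}U_{k'}\theta^{1/2}H]|\le\operatorname{Tr}\theta H^2$. For $|k'|>r$, we apply Eq. (A2) with $O=H^2$ and use $H^4\le36H^2$. Therefore

$$
\mathbb E\operatorname{Tr}\bar\omega_\mu H^2\le(|\mathcal B|+1)\,\mathbb E\operatorname{Tr}\theta H^2+6\tau\big(\mathbb E\operatorname{Tr}\theta H^2\big)^{1/2}\le c_4J_* \tag{C7}
$$

for a constant $c_4$.

### 3. Bounding the fidelity

Take $X=I+sH$ in Eq. (B1), with $0<s\le1/12$. The partial trace of $H$ vanishes, so $\operatorname{Tr}[(\frac Id\otimes\sigma)X]=1$ for every state $\sigma$. Moreover, $X^{-1}\le I-sH+2s^2H^2$. Equations (2.4), (C5), and (C7) give

$$
\bar\varepsilon\ge s\,\mathbb E\operatorname{Tr}\bar\omega_\mu H-2s^2\,\mathbb E\operatorname{Tr}\bar\omega_\mu H^2\ge(sc_3\varsigma-2s^2c_4)J_* .\tag{C8}
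$$

With $s=\min\{1/12,\ c_3\varsigma/4c_4\}$, the right side is at least $sc_3\varsigma J_*/2$. This completes the proof of Eq. (3.10).
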